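# Tightness of Semidefinite Relaxation for Asynchronous Sensor Registration at Every Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pu, Liu, Yan, Liu and Luo estimate the azimuth biases of $M$ asynchronous sensors by a semidefinite program (SDP). They prove that it has a unique rank-one solution when the error in the data is sufficiently small. We determine the admissible size of this error within a factor of $5$ for every instance. We then show that random noise need not be small. Under periodic scanning of a nondegenerate track, $O(1+(\sigma^2+\sigma^4)\log M)$ measurements per sensor make the SDP tight with high probability at every noise level $\sigma$, and this order is optimal. With a number of measurements of the same order, a single corrected SDP estimates the range and azimuth biases jointly and consistently.

## 1 Introduction

### 1.1 Background and Motivation

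The range and azimuth biases of a group of sensors must be removed before their measurements can be fused. Pu, Liu, Yan, Liu and Luo [1] formulate this task as a nonlinear least squares (LS) problem and relax its azimuth subproblem to an SDP. We call an SDP *tight* if its solution is unique and has rank one. Their main result [1, Theorem 2] is that the SDP is tight when the error $\Delta H$ in the data matrix is sufficiently small.

The proof uses the implicit function theorem and leaves the admissible neighborhood unspecified. The concluding section of [1] also asks for a statistical guarantee: at a given noise level, do sufficiently many measurements produce a rank-one solution near the true biases? We address both questions.

### 1.2 Related Works

The three-dimensional sequel [2] also assumes sufficiently small errors. Cifuentes, Agarwal, Parrilo and Thomas [3] prove local stability of tightness for general quadratic programs, with explicit sufficient bounds. Cifuentes, Harris and Sturmfels [4] describe the region of tightness for nearest-point problems, a viewpoint that we use in Appendix A.

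The closest quantitative result we know is due to Guzel, McRae and Zhang [5, Lemma 8]. Consider a unit-modulus LS problem whose noiseless matrix has a one-dimensional kernel, smallest nonzero singular value $s$ and largest column norm $a$. They certify global optimality when the perturbation has spectral norm at most $s/2$ and the residual at the truth is at most $s^2/(4(a+s))$. Like the bounds in [3], this is a sufficient condition that requires small noise.

Tightness under large random noise is known for phase synchronization, by work of Bandeira, Boumal and Singer [6] and of Zhong and Boumal [7]. Their random model is a rank-one matrix plus noise with independent entries. In registration, the noiseless matrix depends on the geometry, and the noise entries are dependent and quadratic in the measurement errors. We adapt the leave-one-out idea of [7] to this situation.

### 1.3 Our Contributions

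(1) *The Radius of Tightness:* Theorem 1 gives upper and lower bounds on the admissible size of $\Delta H$ that differ by a factor of $5$ on every instance.

(2) *Tightness at Every Noise Level:* Theorem 2 replaces the small-noise hypothesis by a bound on the number of measurements, for arbitrary measurement schedules. It covers both the SDP of [1] and a joint SDP for all biases.

(3) *The Optimal Number of Measurements:* Under periodic scanning, Corollary 1 and Theorem 3 identify the order $(\sigma^2+\sigma^4)\log M$.

We identify the plane with $\mathbb C$ and write $j=\sqrt{-1}$. The conjugate of a scalar is $a^*$, the Hermitian transpose is $A^\dagger$, and $e_i$ is a coordinate vector. The symbols $\|\cdot\|$ and $\|\cdot\|_\infty$ denote the Euclidean and maximum norms and the matrix norms they induce. The letters $c,C$ denote positive absolute constants that may change from line to line.

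## 2 The Registration Problem and Its Relaxation

There are $M\ge2$ sensors at known positions $p_m$. At the times $t_1<\dots<t_K$ the target is at $\xi_k$ and is observed by sensor $s_k$. Write $\xi_k-p_{s_k}=r_ke^{j\varphi_k}$. The measurements are

$$\rho_k=r_k-\Delta\bar\rho_{s_k}+w_k^\rho,\qquad \phi_k=\varphi_k-\Delta\bar\phi_{s_k}+w_k^\phi .$$

Here $\Delta\bar\rho$ and $\Delta\bar\phi$ are the true biases, and the variables $w_k^\rho\sim\mathcal N(0,\sigma_\rho^2)$ and $w_k^\phi\sim\mathcal N(0,\sigma_\phi^2)$ are independent. If the track is random, it is independent of these variables and we condition on it.

We choose the origin and the unit of length so that the sensors and the track lie in the disc $|z|\le1/2$. Let $n$ be the largest number of measurements made by one sensor, and put

$$\lambda=e^{-\sigma_\phi^2/2},\qquad \sigma^2=\lambda^{-2}(1+\sigma_\rho^2)-1,\qquad \nu=\sigma^2+\sigma^4 .$$

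Thus $\sigma^2$ is the variance of an unbiased Cartesian measurement at unit range.

Let $D$ be the difference matrix, $(Dy)_k=y_{k+1}-y_k$. Put $T_k=t_{k+1}-t_k$, $\mathbf t=(T_k)_k$, $\mathbf p=(p_{s_k})_k$, and

$$P=I-\mathbf t\mathbf t^T/\|\mathbf t\|^2,\qquad W=D^TPD,\qquad \mathbf c=D\mathbf p .$$

Let $U\in\mathbb C^{K\times M}$ have the entry $\lambda^{-1}(\rho_k+\Delta\rho_{s_k})e^{j\phi_k}$ in position $(k,s_k)$ and zeros elsewhere, and let $H=DU$. After the velocity is eliminated, the LS objective of [1] is

$$f(\Delta\rho,\Delta\phi)=\|P(Hx+\mathbf c)\|^2,\qquad x_m=e^{j\Delta\phi_m}.$$

For fixed $\Delta\rho$, its relaxation is, up to an additive constant,

$$\min_{X\succeq0}\ \operatorname{Tr}(\mathbf CX)\quad\text{s.t.}\quad \operatorname{diag}(X)=\mathbf 1,\qquad\text{where }\ \mathbf C=[H,\mathbf c]^\dagger P[H,\mathbf c]. \tag{2.1}$$

## 3 A Corrected Least Squares Formulation

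The noise contributes a term to $\mathbb Ef$ that depends on $\Delta\rho$. Following the classical treatment of errors in variables [8], we remove it by setting

$$f_{\rm c}=f-(\lambda^{-2}-1)\sum_kW_{kk}(\rho_k+\Delta\rho_{s_k})^2 .$$

We treat two problems together, indexed by the size $d$ of the block $x_m$ belonging to sensor $m$.

- For $d=1$, the vector $\Delta\rho$ is fixed, and $x$ and $U$ are as above.
- For $d=2$, all biases are unknown and $x_m=e^{j\Delta\phi_m}(1,\Delta\rho_m)^T$. Row $k$ of $U\in\mathbb C^{K\times2M}$ equals $\lambda^{-1}e^{j\phi_k}(\rho_k,1)$ in block $s_k$ and is zero elsewhere.

Let $u_k$ be row $k$ of $U$, and let $E_m$ be the projector onto the first coordinate of block $m$. Define

$$Q=\frac1n\Big(U^\dagger WU-\sum_kW_{kk}\big[(1-\lambda^2)u_k^\dagger u_k+\sigma_\rho^2E_{s_k}\big]\Big),\qquad b=\frac1nU^\dagger W\mathbf p .$$

Then $f_{\rm c}/n$ equals $x^\dagger Qx+2\operatorname{Re}(x^\dagger b)$ plus a constant. Its relaxation is

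$$\begin{aligned}\min_{X\succeq0}\quad&\operatorname{Tr}\left(\begin{bmatrix}Q&b\\b^\dagger&0\end{bmatrix}X\right)\\ \text{s.t.}\quad&X_{dM+1,dM+1}=1,\quad X^{(m)}\text{ is real and }X^{(m)}_{11}=1\quad(1\le m\le M),\end{aligned}\tag{3.1}$$

where $X^{(m)}$ is the $m$-th diagonal $d\times d$ block. For $d=1$, diagonal terms contribute only a constant, so (3.1) has the same solutions as (2.1). We write $x_+=(x^T,1)^T$.

**Proposition 1.** *If (3.1) is tight for $d=2$, its solution gives the unique global minimizer $(\Delta\hat\rho,\Delta\hat\phi)$ of $f_{\rm c}$, with angles taken modulo $2\pi$. Moreover, (2.1) with $\Delta\rho=\Delta\hat\rho$ is tight and returns $\Delta\hat\phi$.*

*Proof.* The feasible matrices of rank one are exactly the matrices $x_+x_+^\dagger$ with $x$ of the stated form. This proves the first assertion. Let $L$ be block diagonal with blocks $(1,\Delta\hat\rho_m)^T$ and a final block $1$. The map $X\mapsto LXL^T$ embeds the feasible set for $d=1$ into that for $d=2$. It preserves the objective, and its image contains the optimum. ∎

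## 4 Worst-Case Errors: The Radius of Tightness

As in [1], write $H=\tilde H+\Delta H$, where

$$P(\tilde H\tilde x+\mathbf c)=0\ \text{ for }\ \tilde x_m=e^{j\Delta\bar\phi_m},\qquad \operatorname{rank}(P\tilde H)=M .$$

These are the two properties used in the proof of [1, Theorem 2]. As there, $\Delta H$ may be any complex matrix. We measure it by

$$\|\Delta H\|_{\infty\to2}=\max_{\|z\|_\infty\le1}\|\Delta Hz\|,$$

which is the largest change it can cause in the vector $Hx+\mathbf c$. The *radius of tightness* $R$ is the supremum of all $r$ such that (2.1) is tight whenever $\|\Delta H\|_{\infty\to2}<r$.

The kernel of $A=P[\tilde H\operatorname{Diag}(\tilde x),\mathbf c]$ is spanned by $\mathbf 1$. Let $A_i$ be $A$ without its $i$-th column, and put

$$G_i=(A_i^\dagger A_i)^{-1},\qquad \kappa_i=\max_{\|A_iz\|=1}\big\|(\operatorname{Re}G_i)^{-1/2}|z|^2\big\|,$$

where $|z|^2$ is the vector with entries $|z_m|^2$.

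**Theorem 1.** *For every sensor $i\le M$,*

$$\frac1{5\kappa_i}\le R\le\frac1{\kappa_i}.$$

*The lower bound also holds for $i=M+1$. In particular,*

$$R\ge\frac{\lambda_{\min}(\tilde H^\dagger P\tilde H)}{5\max_m\|P\tilde He_m\|}.$$

The proof is in Appendix A. Bounds based on singular values can miss $R$ by an arbitrarily large factor. For example, let $\|Az\|^2=L^2|z_2-z_1|^2+|z_3-z_1|^2$ with $L\ge1$. Then $\kappa_1=1$ and $R\ge1/5$, whereas the radius certified by [5, Lemma 8] is at most $3/(8L)$.

## 5 Random Noise: The Optimal Number of Measurements

### 5.1 Arbitrary Schedules

Let row $k$ of $\tilde U$ equal $r_ke^{j\varphi_k}$ (for $d=1$) or $e^{j\varphi_k}(r_k,1)$ (for $d=2$) in block $s_k$, and zero elsewhere. Let $J_0$ be diagonal, with $j$ in the first coordinate of each block and, for $d=2$, with $1$ in the second. Define

$$\tilde Q=\tfrac1n\tilde U^\dagger W\tilde U,\qquad F=\operatorname{Re}(J_0^\dagger\tilde QJ_0),\qquad \chi=\max\{1,\|W\|_\infty,\|\tilde Q^{-1}\|,\|F^{-1}\|_\infty\}.$$

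The condition number $\chi$ depends only on the geometry and the schedule. It is finite exactly when $\tilde Q\succ0$, which for $d=1$ is the rank assumption of [1].

For $d=1$ we take $\Delta\rho$ to be deterministic and put $\delta=\Delta\rho-\Delta\bar\rho$. For $d=2$ we put $\delta=0$. With $\boldsymbol\xi=(\xi_k)_k$, the systematic error is

$$\beta=\|W\boldsymbol\xi\|_\infty+\|\delta\|_\infty .$$

Its first term vanishes when the velocity is constant.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $d\in\{1,2\}$, let $\sigma_\rho,\sigma_\phi\ge0$ be arbitrary, let $0<\epsilon\le1/2$, and put*

$$\eta=\sqrt{\nu\log(M/\epsilon)/n}.$$

*Suppose that $\chi<\infty$ and $\eta+\beta\le c\chi^{-4}$. Then, with probability at least $1-\epsilon$, SDP (3.1) is tight and every bias that it estimates is within $C\chi^2(\eta+\beta)$ of its true value.*

The proof is in Appendix B. Large noise is harmless for (2.1) because the mean of its contribution to $\mathbf C$ is diagonal, and hence constant on the feasible set. Only the fluctuations matter, and they average out.

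### 5.2 Periodic Scanning

In the experiments of [1], the sensors have a common period and different starting times. We now show that $\chi$ is bounded for such schedules, uniformly in $M$ and $n$.

Fix a Lipschitz track $\xi:[0,1]\to\mathbb C$, a compact set $\Omega$ disjoint from it, and a number $\mu\in(0,1)$. By *periodic scanning* we mean that $K=nM$, $t_k\in[0,1]$, $\xi_k=\xi(t_k)$, $p_m\in\Omega$, and

$$s_k\equiv k\ (\mathrm{mod}\ M),\qquad t_{k+M}=t_k+\tfrac1n,\qquad \min_kT_k\ge\mu\max_kT_k,\qquad |p_{m+1}-p_m|\ge\mu .$$

Write $g_p(z)=(z-p)/|z-p|$. For $d=1$, the track is *nondegenerate* if it is not constant. For $d=2$, it is nondegenerate if the functions $1,\xi,g_p(\xi),g_{p'}(\xi)$ are linearly independent over $\mathbb C$ for all distinct $p,p'\in\Omega$. The positive constants $c',C'$ below depend only on $\xi,\Omega,\mu$.

**Proposition 2.** *Under periodic scanning of a nondegenerate track with $n\ge C'$, we have $\chi\le C'$ and $\|W\boldsymbol\xi\|_\infty\le C'/K$. The following tracks are nondegenerate for both values of $d$:*

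- *a track of constant nonzero velocity whose line misses $\Omega$;*
- *almost every path that avoids $\Omega$ in the motion model of [1], where the velocity is a planar Brownian motion of any intensity $q>0$.*

The proof is in Appendix C. Combining it with Theorem 2 gives the statistical guarantee sought in [1].

**Corollary 1.** *Consider periodic scanning of a nondegenerate track, with $\|\delta\|_\infty\le c'$. At every noise level, if*

$$n\ge C'\big(1+\nu\log(M/\epsilon)\big),$$

*then with probability at least $1-\epsilon$ SDP (3.1) is tight and all its bias estimates have error at most $C'(\eta+1/K+\|\delta\|_\infty)$.*

This cannot follow from a bound on the size of $\Delta H$. Here $R\le2\sqrt n$ by Theorem 1 and (A.2), while the root mean square of $\|\Delta H\tilde x\|$ is at least $c'\sigma\sqrt{nM}$.

The correction in Section 3 is also needed. Fix $M$ and $\sigma_\phi>0$, and let $n\to\infty$. By (B.1), (B.2) and Claim 1, the gradient of $f_{\rm c}/n$ tends to zero in probability along any consistent sequence of estimates. Along the same sequence,

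$$\frac1n\frac{\partial(f-f_{\rm c})}{\partial\Delta\rho_m}=\frac{2(\lambda^{-2}-1)}n\sum_{k:s_k=m}W_{kk}r_k+o_{\mathbb P}(1).$$

This stays away from zero, because $r_k\ge c'$, $W_{kk}\ge0$ and $\sum_{k:s_k=m}W_{kk}\ge2n-6$. Hence no sequence of stationary points of the uncorrected joint objective $f$ is consistent.

Finally, the number of measurements in Corollary 1 has the optimal order for (2.1). Put

$$\xi_{\rm av}=\int_0^1\xi(t)\,dt,\qquad h_m=(\xi_{\rm av}-p_m)^*(2p_m-p_{m-1}-p_{m+1}).$$

**Theorem 3.** *Consider periodic scanning with equal $T_k$ and with $\Delta\rho=\Delta\bar\rho$. Suppose that $|h_m|\ge\mu$ for $1<m<M$ and that $\min\{\sigma_\rho,\sigma_\phi\}\ge\mu\min\{\sigma,1\}>0$. If*

$$C'(1+\nu)\le n\le c'\nu\log M,$$

*then with probability at least $1-e^{-c'\sqrt M}$ SDP (2.1) has no solution of rank one.*

The proof is in Appendix D. For small $\mu$, the geometric hypotheses hold, for example, when $p_m=e^{jm}/2$ and the track is a segment in $|z|\le1/4$.

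## 6 Concluding Remarks

We have located the radius of tightness of (2.1) within a factor of $5$, and shown that enough measurements make the relaxation tight at any noise level. We have not determined the leading constant in the required number of measurements, and we do not claim that the power of $\chi$ in Theorem 2 is optimal. The matching lower bound is proved only under the hypotheses of Theorem 3. Our results concern the solutions of the relaxations and do not address the convergence of the iterative methods in [1].

## Appendix A: Proof of Theorem 1

Fix $i$ and write $\kappa=\kappa_i$ and $G=G_i$. Identify $\mathbb C^M$ with the vectors in $\mathbb C^{M+1}$ whose $i$-th entry is zero. For a real vector $y$, ignoring its $i$-th entry, put

$$\|y\|_*=\max_{\|A_iz\|=1}|z^\dagger y|=(y^TGy)^{1/2}=\|(\operatorname{Re}G)^{1/2}y\|.$$

By duality, $\kappa$ is the smallest constant such that

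$$\Big|\sum_my_m|z_m|^2\Big|\le\kappa\|y\|_*\|A_iz\|^2\qquad(y\in\mathbb R^M,\ z\in\mathbb C^M). \tag{A.1}$$

The left side is at most $\|y\|_*\big\|A_i|z|^2\big\|\le\|y\|_*\|z\|^2\max_m\|A_ie_m\|$. For $i=M+1$, this reduces the last assertion of the theorem to the lower bound. Taking $y=e_m$ in (A.1) and maximizing over $z$ gives $\|e_m\|_*^2\le\kappa\|e_m\|_*$. Therefore

$$\|z\|_\infty\le\kappa\|A_iz\|. \tag{A.2}$$

After a diagonal unitary change of variables, the cost matrix is $\mathbf C=(A+\Delta)^\dagger(A+\Delta)$, where $\Delta=P[\Delta H\operatorname{Diag}(\tilde x),0]$.

*The lower bound.* Suppose that $\|\Delta H\|_{\infty\to2}\le\alpha:=1/(5\kappa)$. The SDP and its dual are strictly feasible. Hence there is a real $y$ such that $S=\mathbf C+\operatorname{Diag}(y)\succeq0$, the optimal value equals $-\mathbf 1^Ty$, and $SX=0$ for every optimal $X$. The optimal value is nonnegative, so

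$$\mathbf 1^TS\mathbf 1=\|\Delta\mathbf 1\|^2+\mathbf 1^Ty\le\alpha^2 .$$

Put $s=\kappa\|y\|_*$, and let $z_i=0$ and $\|Az\|=1$. By (A.2), $\|\Delta z\|\le1/5$. By (A.1),

$$(4/5)^2-s\le z^\dagger Sz\le(6/5)^2+s. \tag{A.3}$$

Since $z^\dagger y=z^\dagger S\mathbf 1-z^\dagger\mathbf C\mathbf 1$, the Cauchy–Schwarz inequality gives

$$|z^\dagger y|\le\alpha\sqrt{(6/5)^2+s}+\tfrac65\alpha\le\alpha\big(\tfrac{12}5+\tfrac5{12}s\big).$$

Maximizing over $z$ yields $s\le12/25+s/12$, and so $s<(4/5)^2$. By (A.3), $S$ is positive definite on a hyperplane. Its kernel has dimension at most one, so the optimal $X$ is unique and has rank one.

*The upper bound.* Let $i\le M$. Choose $y$ and $z$ with $\|y\|_*=\|A_iz\|=1$ and $\sum_my_m|z_m|^2=\kappa$. For $w\in\operatorname{range}(A_i)$, the perturbation $\Delta H=\tilde x_i^*we_i^T$ has norm $\|w\|$ and gives $\Delta=we_i^T$. With the normalization $x_i=1$, minimizing over rank-one matrices means finding the point nearest to $w$ on the embedded torus

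$$\mathcal M=\{A_i(\mathbf 1-x):x\in\mathbb C^M,\ |x_m|=1\}.$$

Thus every $w$ with $\|w\|<R$ has a unique nearest point in $\mathcal M$.

The unit vector $a=A_iGy$ satisfies $A_i^\dagger a=y\in\mathbb R^M$, so it is normal to $\mathcal M$ at $0$. Hence $0$ is the unique nearest point to $sa$ for small $s>0$. Let $s_0$ be the supremum of all such $s$. Federer [9, Theorem 4.8(6)] proves, for any closed subset of a Euclidean space, that if $0<s_0<\infty$ then $s_0a$ is not interior to the set of points having a unique nearest point. Therefore $s_0\ge R$.

For $0<s<R$ and $w=sa$, the SDP solution is consequently $\mathbf 1\mathbf 1^T$. The equation $S\mathbf 1=0$ forces the multipliers with index different from $i$ to equal $-A_i^\dagger w=-sy$. Thus $0\le z^\dagger Sz=1-s\kappa$, which proves $R\le1/\kappa$. ∎

## Appendix B: Proof of Theorem 2

Change variables in block $m$ by the factor $e^{j\Delta\bar\phi_m}$ for $d=1$, or by the matrix $e^{j\Delta\bar\phi_m}\left[\begin{smallmatrix}1&0\\\Delta\bar\rho_m&1\end{smallmatrix}\right]$ for $d=2$. This preserves the constraints and the form of $Q$ and $b$. We may therefore assume that the true biases are zero. The nonzero block of $u_k$ is then

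$$\lambda^{-1}e^{j(\varphi_k+w_k^\phi)}(r_k+\delta_{s_k}+w_k^\rho)\quad\text{or}\quad\lambda^{-1}e^{j(\varphi_k+w_k^\phi)}(r_k+w_k^\rho,\,1).$$

The hypothesis gives $\eta,\beta\le1$. We use the subgaussian norm $\psi_2$ and the subexponential norm $\psi_1$, as in [10]. Since $\sigma^2=\lambda^{-2}(\sigma_\rho^2+1-\lambda^2)$, the entries of $u_k-\mathbb Eu_k$ have $\psi_2$ norm at most $C\lambda^{-1}(\sigma_\rho+\min\{\sigma_\phi,1\})\le C\sigma$.

The definition of $Q$ gives $\mathbb EQ=(\mathbb EU)^\dagger W(\mathbb EU)/n$. Let $x^0$ have all blocks equal to $1$ or $(1,0)^T$, so that $\tilde Ux^0+\mathbf p=\boldsymbol\xi$. Then

$$Qx+b=\tilde Q(x-x^0)+N(x),\qquad N(x)=N_0(x)+Zx_+, \tag{B.1}$$

where $Z=[Q-\mathbb EQ,\ b-\mathbb Eb]$ and

$$N_0(x)=(\mathbb EQ-\tilde Q)x+\tfrac1n(\mathbb EU-\tilde U)^\dagger W\mathbf p+\tfrac1n\tilde U^\dagger W\boldsymbol\xi .$$

Each column of $U$ has at most $n$ nonzero entries, and each row has at most two. Hence

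$$\|\tilde Q\|_\infty\le2\chi,\qquad\|\mathbb EQ-\tilde Q\|_\infty\le C\chi\beta,\qquad\|N_0(x)\|_\infty\le C\chi\beta\ \text{ if }\|x\|_\infty\le1. \tag{B.2}$$

The first two bounds also hold in spectral norm, because the matrices are Hermitian.

We next decompose the random part as $Z=\frac1n\sum_{k,l}W_{kl}Z_{kl}$. Here $Z_{kl}$ is the centered version of $u_k^\dagger[u_l,p_{s_l}]$ for $k\ne l$, and of $u_k^\dagger[\lambda^2u_k,p_{s_k}]$ for $k=l$. It depends only on the noise at the times $k$ and $l$. It has at most six nonzero entries, all in block row $s_k$, and each of them has the form

$$\zeta=\zeta'+\zeta'',\qquad\mathbb E\zeta'=\mathbb E\zeta''=0,\qquad\|\zeta'\|_{\psi_2}\le C\sigma,\qquad\|\zeta''\|_{\psi_1}\le C\sigma^2. \tag{B.3}$$

The matrix $(|W_{kl}|/\chi)$ is doubly substochastic, so it is dominated entrywise by a doubly stochastic matrix. By Birkhoff's theorem, $Z/\chi$ is a deterministic convex combination of matrices

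$$Z^\pi=\frac1n\sum_ka_k^\pi Z_{k,\pi(k)},\qquad\pi\text{ a permutation},\quad|a_k^\pi|\le1.$$

Let $Z^\pi_\circ$ be $Z^\pi$ without its last column. Put $\ell=2\log(M/\epsilon)\ge2$ and $\|Y\|_{L^\ell}=(\mathbb E\|Y\|^\ell)^{1/\ell}$. For a set $\mathcal I$ of times, let $\mathbb E_{\mathcal I}$ denote expectation over the noise at those times.

**Claim 1.** *We have $\|Z^\pi_\circ\|_{L^\ell}\le C\eta$. If $|\mathcal I|\le2n$, and if $x$ depends only on the noise outside $\mathcal I$ and satisfies $\|x\|_\infty\le1$, then*

$$\|(Z^\pi-\mathbb E_{\mathcal I}Z^\pi)x_+\|_{L^\ell}\le C\eta .$$

*By convexity, the same bounds hold for $Z$ with $C\chi\eta$ in place of $C\eta$.*

*Proof.* Let the $\zeta_k$ be as in (B.3), with independent pairs $(\zeta'_k,\zeta''_k)$. Let the $B_k$ be matrix units with at most $2M$ rows and columns, such that each row and each column is used at most $4n$ times. Then

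$$\Big\|\frac1n\sum_k\zeta_kB_k\Big\|_{L^\ell}\le\frac Cn\big((\sigma+\sigma^2)\sqrt{n\ell}+\sigma^2\ell\big)\le C\eta. \tag{B.4}$$

To see this, treat the real and imaginary parts of $\zeta_k'$ and $\zeta_k''$ separately. Passing to Hermitian dilations gives sums $\sum_k\gamma_k\mathcal B_k$ with $\gamma_k$ real, $\|\mathcal B_k\|=1$ and $\sum_k\mathcal B_k^2\preceq4nI$. The scalar moment generating function bounds give $\log\mathbb Ee^{\theta\gamma_k\mathcal B_k}\preceq C\theta^2s^2\mathcal B_k^2$. This holds with $s=\sigma$ for all $\theta$ in the subgaussian case, and with $s=\sigma^2$ for $|\theta|\le c/\sigma^2$ in the subexponential case. For independent Hermitian matrices $Y_k$ and $\theta>0$, Tropp's bound [11, Theorem 3.6] states that

$$\mathbb P\Big\{\lambda_{\max}\Big(\sum_kY_k\Big)\ge t\Big\}\le e^{-\theta t}\operatorname{Tr}\exp\Big(\sum_k\log\mathbb Ee^{\theta Y_k}\Big).$$

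Here the right side is at most $4M\exp(-\theta t+C\theta^2s^2n)$. Optimizing over $\theta$ and integrating the tail proves (B.4).

Now color the cycles of $\pi$ properly with three colors. Within one color the sets $\{k,\pi(k)\}$ are disjoint, so the corresponding terms are independent. It suffices to treat one color and one of the six entry positions. The first assertion is then (B.4).

In the second assertion, only the at most $4n$ indices with $k\in\mathcal I$ or $\pi(k)\in\mathcal I$ contribute. The sum has the form

$$\frac1n\sum_k\alpha_k(\zeta_k-\mathbb E_{\mathcal I}\zeta_k)e_{i_k},$$

where each $\alpha_k$ is an entry of $x_+$. Conditionally on the noise outside $\mathcal I$, the $\alpha_k$ are fixed and the summands are independent and centered. The conditional $L^\ell$ norm is therefore at most four times its value with all $\alpha_k=1$. Indeed, Jensen's inequality handles coefficients in $\{0,1\}$, convexity handles $[0,1]$, and a complex coefficient splits into four such parts. Finally, $\mathbb E_{\mathcal I}$ is a contraction on $L^\ell$, so (B.4) with a single column finishes the proof. ∎

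We now solve a truncated version of the stationarity equations. Parametrize $x=x(\vartheta)$, with $\vartheta\in\mathbb R^{dM}$, by $x_m=e^{j\theta_m}$ or $x_m=e^{j\theta_m}(1,\varrho_m)^T$. The Jacobian $J(\vartheta)$ is block diagonal, and $J(0)=J_0$.

Put $\tau=C_0\chi(\eta+\beta)$, where the large absolute constant $C_0$ is chosen in Claim 3. The constant $c$ of the theorem is chosen afterwards, so $\chi^3\tau$ is as small as we need. Let $[\cdot]_\tau$ project each coordinate onto the disc of radius $\tau$. For an affine map $N'$, define

$$\mathcal T_{N'}(\vartheta)=\vartheta-F^{-1}\operatorname{Re}\Big\{J(\vartheta)^\dagger\Big(\tilde Q(x(\vartheta)-x^0)+[N'(x(\vartheta))]_\tau\Big)\Big\}.$$

Let $\mathcal E$ be the event $\|Q-\tilde Q\|\le\tau$.

**Claim 2.** *There is $r_0=C\chi\tau\le1$ such that every $\mathcal T_{N'}$ maps the cube $\|\vartheta\|_\infty\le r_0$ into itself. On $\mathcal E$, the map $\mathcal T_N$ is $\frac12$-Lipschitz on this cube in the Euclidean norm.*

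*Proof.* The function $\mathcal R(\vartheta)=\operatorname{Re}\{J^\dagger\tilde Q(x-x^0)\}-F\vartheta$ vanishes at $0$. Its Jacobian is $\operatorname{Re}(J^\dagger\tilde QJ-J_0^\dagger\tilde QJ_0)$ plus a block diagonal matrix with entries bounded by $C\|\tilde Q(x-x^0)\|_\infty$. By (B.2), both its spectral norm and its $\infty$-norm are at most $C\chi r_0$ on the cube.

The function $\operatorname{Re}\{J^\dagger[N'(x)]_\tau\}$ has entries bounded by $C\tau$. For $N'=N$ it is $C\tau$-Lipschitz on $\mathcal E$, because $J$ is block diagonal and projection is nonexpansive.

The map $\mathcal T_{N'}$ is $-F^{-1}$ times the sum of these two functions, and $\|F^{-1}\|\le\|F^{-1}\|_\infty\le\chi$. Hence $\|\mathcal T_{N'}\|_\infty\le C_1(\chi^2r_0^2+\chi\tau)$ on the cube. On $\mathcal E$, the Lipschitz constant of $\mathcal T_N$ is at most $C_1(\chi^2r_0+\chi\tau)$. Take $r_0=2C_1\chi\tau$ and use that $\chi^3\tau$ is small. ∎

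On $\mathcal E$, let $\vartheta$ be the fixed point of $\mathcal T_N$ in the cube, and let $x=x(\vartheta)$.

**Claim 3.** *With probability at least $1-\epsilon$, the event $\mathcal E$ holds and $\|N(x)\|_\infty\le\tau$.*

*Proof.* Fix $m$ and $\pi$. Let $\mathcal I$ consist of the times $k$ with $s_k=m$ and their images under $\pi$. Define $N^{\mathcal I}$ by replacing $Z$ with $\mathbb E_{\mathcal I}Z$ in (B.1). By Brouwer's theorem, $\mathcal T_{N^{\mathcal I}}$ has a fixed point in the cube. Let $\vartheta^{\mathcal I}$ be the lexicographically first one. Then $x^{\mathcal I}=x(\vartheta^{\mathcal I})$ depends only on the noise outside $\mathcal I$. On $\mathcal E$, Claim 2 gives

$$\|x-x^{\mathcal I}\|\le C\|\mathcal T_N(\vartheta^{\mathcal I})-\mathcal T_{N^{\mathcal I}}(\vartheta^{\mathcal I})\|\le C\chi\|(Z-\mathbb E_{\mathcal I}Z)x^{\mathcal I}_+\|.$$

Block row $m$ of $Z^\pi$ is centered and depends only on the noise in $\mathcal I$. So block row $m$ of $\mathbb E_{\mathcal I}Z^\pi$ vanishes, and

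$$\|(Z^\pi x_+)_m\|\le\|(Z^\pi-\mathbb E_{\mathcal I}Z^\pi)x_+^{\mathcal I}\|+\|Z^\pi_\circ\|\,\|x-x^{\mathcal I}\|.$$

By Claim 1 and the Cauchy–Schwarz inequality, the right side restricted to $\mathcal E$ has $L^{\ell/2}$ norm at most $C\eta+C\chi^2\eta^2\le C\eta$. Taking the convex combination over $\pi$ gives

$$\|1_{\mathcal E}(Zx_+)_m\|_{L^{\ell/2}}\le C\chi\eta,$$

with $C$ independent of $C_0$.

For large $C_0$, Markov's inequality bounds the probability of $\mathcal E\cap\{\|(Zx_+)_m\|>\tau/2\}$ by $e^{-\ell}$. Likewise, Claim 1 and (B.2) give $\mathbb P(\mathcal E^c)\le e^{-\ell}$ and $\|N_0(x)\|_\infty\le\tau/2$. The claim follows because $(M+1)e^{-\ell}\le\epsilon$. ∎

It remains to certify optimality. On the event of Claim 3 the truncation is inactive. Hence $g=Qx+b$ satisfies $\operatorname{Re}(J^\dagger g)=0$ and $\|g\|_\infty\le C\chi^2\tau$.

For $d=1$, this says that $Y_m=-e^{-j\theta_m}g_m$ is real. For $d=2$, write $e^{-j\theta_m}g_m=(\gamma_1,\gamma_2)^T$. Stationarity says that $\gamma_1+\varrho_m\gamma_2$ is real and $\gamma_2$ is purely imaginary, and we put

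$$Y_m=-\begin{bmatrix}\gamma_1+\varrho_m\gamma_2&\gamma_2^*\\\gamma_2&0\end{bmatrix}.$$

In both cases $Y_m$ is Hermitian, $Y_mx_m=-g_m$, and $\operatorname{Tr}(Y_mX^{(m)})$ is constant on the feasible set. The matrix $S=Q+\operatorname{Diag}(Y_1,\dots,Y_M)$ satisfies

$$Sx=-b,\qquad S\succeq(\chi^{-1}-C\chi^2\tau)I\succ0.$$

Up to a constant, the objective of (3.1) therefore equals $\operatorname{Tr}\big(S\,[I,-x]\,X\,[I,-x]^\dagger\big)$. This is nonnegative, and it vanishes at a feasible $X$ if and only if $X=x_+x_+^\dagger$. So (3.1) is tight. The errors are at most $\|\vartheta\|_\infty\le r_0\le C\chi^2(\eta+\beta)$. ∎

## Appendix C: Proof of Proposition 2

Write $W=D^TD-\omega\omega^T$ with $\omega=D^T\mathbf t/\|\mathbf t\|$. Then

$$\|\omega\|_\infty\|\omega\|_1\le2\|\mathbf t\|_\infty\|\mathbf t\|_1/\|\mathbf t\|^2\le2/\mu,$$

so $\|W\|_\infty\le4+2/\mu$. The track is Lipschitz, so $|(D\boldsymbol\xi)_k|\le C'T_k$ and hence $|(PD\boldsymbol\xi)_k|\le C'T_k$. This gives $\|W\boldsymbol\xi\|_\infty\le C'/K$.

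*The bound on $\tilde Q^{-1}$.* The columns of $\tilde U$ belonging to a sensor at $p$ sample the function $\xi-p$ and, for $d=2$, the function $g_p(\xi)$. By nondegeneracy, the $2d$ functions belonging to two distinct positions have a positive definite Gram matrix in $L^2[0,1]$. By compactness, this holds uniformly over $p,p'\in\Omega$ with $|p-p'|\ge\mu$. The functions are uniformly Lipschitz, so sampling changes this matrix by $O(1/n)$.

Let $y=\tilde Uz$ and $n\ge C'$. Summing over consecutive pairs of sensors, and using $\|y\|^2\le2n\|z\|^2$, we obtain

$$\|Dy\|^2\ge c'n\|z\|^2\ge c'\|y\|^2/2. \tag{C.1}$$

Write $Dy=PDy+v\mathbf t$ with $v\in\mathbb C$. Sum this identity over $L\le K/2$ consecutive indices, and take the Euclidean norm over all starting points. The result is

$$|v|L\sqrt{K/2}\,\min_kT_k\le2\|y\|+L\|PDy\|.$$

Hence $\|v\mathbf t\|\le\sqrt2\mu^{-1}(2\|y\|/L+\|PDy\|)$. If $L$ is a sufficiently large constant, (C.1) now gives $\|Dy\|\le C'\|PDy\|$. Thus $\tilde Q\succeq c'I$ and $F\succeq c'I$.

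*The bound on $F^{-1}$.* We use the decay of inverses of band matrices, in the spirit of [12]. Write $F=B-VV^T$, where $B=\operatorname{Re}(J_0^\dagger\tilde U^\dagger D^TD\tilde UJ_0)/n$ and the two columns of $V$ are the real and imaginary parts of $J_0^\dagger\tilde U^\dagger\omega/\sqrt n$.

The matrix $B$ is cyclically block tridiagonal, and $c'I\preceq B\preceq8I$. Each row of $(I-B/8)^i$ has at most $4i+2$ nonzero entries. The Neumann series therefore gives

$$\|B^{-1}\|_\infty\le\tfrac18\sum_{i\ge0}\sqrt{4i+2}\,(1-c'/8)^i\le C'.$$

We also have $\|V\|^2\le8$ and $\|V\|_\infty\|V^T\|_\infty\le C\|\omega\|_\infty\|\omega\|_1\le C'$. The identity

$$F^{-1}=B^{-1}+B^{-1}V(I_2+V^TF^{-1}V)V^TB^{-1}$$

then shows that $\|F^{-1}\|_\infty\le C'$.

*Straight tracks.* Suppose that $\alpha+\alpha'z+\gamma g_p(z)+\gamma'g_{p'}(z)$ vanishes along the track, where $p\ne p'$. We may take the line to be the real axis, on which $g_p(z)^2=(z-p)/(z-p^*)$. Continue the relation analytically towards $p^*$. Only $g_p$ is unbounded there, so $\gamma=0$. Similarly $\gamma'=0$, and then $\alpha=\alpha'=0$.

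*Brownian velocity.* Almost surely, the quadratic covariation of $\dot\xi$ along dyadic partitions is $qtI_2$ for all $t$. Fix such a path, and suppose that it satisfies a nontrivial relation of the above form.

Each of the four functions $\alpha+\alpha'z\pm\gamma g_p(z)\pm\gamma'g_{p'}(z)$ is real analytic on the connected set $\mathbb C\setminus\{p,p'\}$. None is identically zero, because $g_p$ has no limit at $p$ and $g_{p'}$ has none at $p'$. Their product is thus a nonzero rational function of $z$ and $z^*$, so the path lies on a real algebraic curve.

Choose a nonzero real polynomial $\Pi$ of least degree that vanishes on some arc of the path. Then $\nabla\Pi\ne0$ on a smaller arc, and $\nabla\Pi(\xi)\cdot\dot\xi=0$ there. Since $\nabla\Pi(\xi)$ is continuously differentiable in time, the left side has quadratic variation $q\int\|\nabla\Pi(\xi)\|^2dt>0$. This is a contradiction. ∎

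## Appendix D: Proof of Theorem 3

We find a pattern in the data of five consecutive sensors that excludes rank-one solutions, whatever the other data are. We then show that this pattern occurs somewhere.

As before, assume that the true biases are zero. Let $u_{m,i}$ be the nonzero entry of $U$ for sensor $m$ in scan $i$. The $T_k$ are equal, so $\omega$ is supported on the times $1$ and $K$. Hence a sensor $m$ with $1<m<M$ is coupled in $Q$ only to its two neighbors, and

$$Q_{m,m\pm1}=-\frac1n\sum_{i=1}^nu_{m,i}^*u_{m\pm1,i},\qquad b_m=\frac{2p_m-p_{m-1}-p_{m+1}}n\sum_{i=1}^nu_{m,i}^* .$$

In particular, $\mathbb Eb_m=h_m+O(1/n)$.

Call $m$ *good* if $3\le m\le M-2$ and $|h_m|\le\frac34(|h_{m-1}|+|h_{m+1}|)$. Among three consecutive indices in this range, one is good, since otherwise the middle one would satisfy $|h_m|>\frac98|h_m|$. Thus every seven consecutive sensors contain five consecutive sensors centered at a good index.

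**Claim 4.** *For each good $m$ there are $a_-,a_+$ of modulus at most $C'$ with the following property. If*

$$\big(Q_{m-2,m-1},\ Q_{m-1,m},\ Q_{m+1,m},\ Q_{m+1,m+2},\ b_{m-1},\ b_m,\ b_{m+1}\big) \tag{D.1}$$

*is entrywise within $c'$ of $(0,a_-,a_+,0,h_{m-1},h_m,h_{m+1})$, then (2.1) has no rank-one solution.*

*Proof.* Write $h_\pm=h_{m\pm1}$. Feasible matrices correspond to unit vectors $v_1,\dots,v_M$, together with a unit vector $v_0$ for the last coordinate. Rank one means that these vectors span a complex line. At the stated target values, the terms of the objective (3.1) involving $v_{m-1},v_m,v_{m+1}$ equal a constant plus twice

$$\Phi=\operatorname{Re}\Big\{h_mv_m^\dagger v_0+\sum_\pm v_{m\pm1}^\dagger(h_\pm v_0+a_\pm v_m)\Big\}.$$

Put $z=v_0^\dagger v_m$. Minimizing over $v_{m\pm1}$ gives

$$\Psi(z)=\operatorname{Re}(h_m^*z)-\sum_\pm\sqrt{|h_\pm|^2+|a_\pm|^2+2\operatorname{Re}(h_\pm^*a_\pm z)},\qquad|z|\le1.$$

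As $a_\pm$ varies, the number $\gamma_\pm=h_\pm^*a_\pm/\sqrt{|h_\pm|^2+|a_\pm|^2}$ fills the open disc of radius $|h_\pm|$. Since $0<|h_m|<|h_-|+|h_+|$, we can arrange that $\gamma_-+\gamma_+=h_m^*$ with $\gamma_-$ and $\gamma_+$ linearly independent over $\mathbb R$. Then $\Psi$ is strictly convex and stationary at $0$. Rank one forces $|z|=1$, so the minimum of $\Phi$ over rank-one configurations exceeds its unrestricted minimum.

This gap is continuous in the coefficients. The possible triples $(h_-,h_m,h_+)$ lie in the compact set defined by the goodness inequality and by $\mu\le|h_-|,|h_m|,|h_+|\le2$. A finite cover gives choices with $|a_\pm|\le C'$ and a gap of at least some $\gamma_0>0$ depending only on $\mu$.

Now let the seven coefficients be within $\gamma_0/20$ of their targets. In any rank-one configuration, replace $v_{m-1},v_m,v_{m+1}$ by minimizers of $\Phi$ and keep all other vectors. Half of the objective changes by at most $-\gamma_0+14\gamma_0/20<0$. ∎

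Let $\mathcal A_m$ be the event described in Claim 4. It depends only on the noise of the sensors $m-2,\dots,m+2$.

**Claim 5.** *If $n\ge C'(1+\nu)$, then $\mathbb P(\mathcal A_m)\ge\frac14e^{-C'n/\nu}$.*

*Proof.* We construct another law $\mathbb P'$ for the noise of these five sensors, with independent scans, such that:

- the entries of (D.1) have their target means up to $O(1/n)$;
- their variances are at most $C'(1+\nu)/n$;
- the relative entropy satisfies $\mathrm{KL}(\mathbb P'\|\mathbb P)\le C'n/\nu$.

Chebyshev's inequality then gives $\mathbb P'(\mathcal A_m)\ge1/2$. The claim follows from the entropy inequality

$$\mathbb P'(\mathcal A_m)\log\frac1{\mathbb P(\mathcal A_m)}\le\mathrm{KL}(\mathbb P'\|\mathbb P)+\log2.$$

Number the five sensors $1,\dots,5$, and let $\sigma_0$ be a large constant depending on $\mu$.

*Case $\sigma\ge\sigma_0$.* Here $\sigma_\rho,\sigma_\phi\ge\mu$. Fix a scan, drop its index, and put $\varepsilon_l=u_l-\mathbb Eu_l$. For every angle $\psi$,

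$$\mathbb E|\cos(\psi+w^\phi)|\ge\mathbb E\cos^2(\psi+w^\phi)\ge(1-e^{-2\mu^2})/2.$$

Also $\mathbb E|r+w^\rho|\ge c\sigma_\rho\ge c'(1+\sigma_\rho)$ for every real $r$. Hence, for $|z|=1$,

$$\mathbb E|\operatorname{Re}(z^*\varepsilon_l)|\ge c'\lambda^{-1}(1+\sigma_\rho)-1\ge c'\sigma/2.$$

The left side is the support function of the convex set of all values $\mathbb E[\varepsilon_lY]$, where $Y$ ranges over the real functions of $\varepsilon_l$ with $|Y|\le1$. This set therefore contains a disc of radius $c'\sigma$ about $0$. Centering $Y$ does not change $\mathbb E[\varepsilon_lY]$. Thus, for any numbers $|\alpha_l|\le C'$, there are centered real functions $Y_l$ of $\varepsilon_l$ and $Y'_{l+1}$ of $\varepsilon_{l+1}$, bounded by $C'$, such that

$$\mathbb E[\varepsilon_lY_l]=\sigma,\qquad\mathbb E[\varepsilon_{l+1}Y'_{l+1}]=\sigma\alpha_l .$$

Give the scan the density $1+\sigma^{-2}\sum_{l=1}^4Y_lY'_{l+1}$ with respect to its original law. This density lies in $[1/2,2]$ when $\sigma_0$ is large. By independence and centering, it preserves the law of each $u_l$ and gives $\mathbb E'[\varepsilon_l^*\varepsilon_{l+1}]=\alpha_l$. We choose the $\alpha_l$ so that the four couplings have their target means. Second moments at most double, which gives the variance bound. The relative entropy per scan is at most the variance of the density, which is at most $C'\sigma^{-4}\le C'/\nu$.

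*Case $\sigma<\sigma_0$.* Take five distinct nonconstant discrete Fourier vectors $f_1,\dots,f_5\in\mathbb C^n$ with entries of modulus one, and put

$$u_l^\circ=(\xi_{\rm av}-p_l)\mathbf 1+f_l+\alpha_{l-1}f_{l-1},$$

omitting the last term for $l=1$. The average of the entries of $u_l^\circ$ is $\xi_{\rm av}-p_l$, and

$$\tfrac1n(u_l^\circ)^\dagger u_{l+1}^\circ=(\xi_{\rm av}-p_l)^*(\xi_{\rm av}-p_{l+1})+\alpha_l .$$

Bounded choices of the $\alpha_l$ therefore produce all seven targets. Shift the means of the Gaussian range and azimuth noises so that $\mathbb E'u_{l,i}=u^\circ_{l,i}$. The shifts are bounded by $C'$, so the variances of (D.1) are at most $C'/n$. The relative entropy is at most $C'n/\min\{\sigma_\rho,\sigma_\phi\}^2\le C'n/\nu$. ∎

If $n\le c'\nu\log M$ with $c'$ small, Claim 5 gives $\mathbb P(\mathcal A_m)\ge\frac14M^{-1/2}$. The assumed range of $n$ forces $M\ge7$. Disjoint groups of seven sensors supply $\lfloor M/7\rfloor$ independent events $\mathcal A_m$. The probability that none occurs is at most $e^{-c'\sqrt M}$, and Claim 4 completes the proof. ∎
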